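\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\we}{{}^\frown}

\begin{document}

\title{On $\sigma$-boundedness and superperfect transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Kanovei, Sabok, and Zapletal:
for finitely many $\Delta^1_1$ equivalence relations on the Baire space,
every $\Sigma^1_1$ set either is effectively covered by countably many
compact sets and equivalence classes, or has a superperfect subset which
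meets each class at most once. The proof needs no induction on the number
of relations, no forcing or absoluteness, and no earlier dichotomy or free
set theorem. It also works 1) for countably many relations and 2) for
$\Pi^1_1$ relations, which answers two questions of Kanovei.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Many dichotomies of descriptive set theory say that a definable set which
cannot be covered by countably many small pieces has a closed subset
witnessing this. Two of them form the background of this paper. In the
theorem of Silver~\cite{sil}, the pieces are the classes of a coanalytic
equivalence relation, and the witness is a perfect set of pairwise
inequivalent points. In the theorem of Saint~Raymond~\cite{sr} and
Kechris~\cite{K}, the pieces are compact, and the witness is a
\emph{superperfect} set, that is, a closed copy of the Baire space
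$\cN=\omega^\omega$.

The central theorem of Kanovei's paper \cite[Section~11]{kan}, obtained
jointly with Sabok and Zapletal, allows pieces of both kinds. It says that
if $F_1,\dots,F_n$ are $\Delta^1_1$ equivalence relations on $\cN$ and
$A\subseteq\cN$ is $\Sigma^1_1$, then exactly one of the following holds:
\begin{enumerate}
\item[(I)] $A$ is covered, $\Delta^1_1$-effectively, by countably many
compact sets and countably many classes of the relations $F_i$;
\item[(II)] some superperfect set $P\subseteq A$ is pairwise
$F_i$-inequivalent for every~$i$.
\end{enumerate}
The non-effective version for one relation is due to Zapletal; see
\cite{ksz} on Silver-type dichotomies for $\sigma$-ideals.

The proof in \cite{kan} is an induction on $n$ which starts from Kechris'
theorem. Its step depends on an effective covering lemma, proved separately
by forcing, on Silver's theorem, and on the free set theorem of Solecki and
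Spinas~\cite{ss} combined with the Burgess--Hillard theorem. It also uses
$\Pi^1_1$ uniformization in a collapse extension, Shoenfield absoluteness,
and uniformization of sets with comeager sections.

None of these results is used below. We follow instead the plan of
Harrington's proof of Silver's theorem: discard all small $\Delta^1_1$
pieces, observe that the relations are meager on the remainder in the
Gandy--Harrington topology, and build the witness there. In Harrington's
proof the last step is Mycielski's theorem on perfect free sets for meager
relations, and this is false for superperfect sets \cite[Theorem~3]{mrz}.
Our main observation (Theorem~\ref{myc}) is that it is true for Borel, and
even coanalytic, \emph{equivalence} relations.

The reason is as follows. When a tree is built one node at a time, any two
of its branches grow in turns. We therefore consider pairs $x,y$ produced
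by alternating moves, each move being restricted to a set in an
ultrafilter. Either such restrictions can guarantee that $x,y$ are
inequivalent, or from some position on they can guarantee that $x,y$ are
equivalent. In the second case a single $x$ can be played against two
points $y,y'$ which form a generic pair, contrary to transitivity.

Sections \ref{pre}--\ref{gh} contain definitions and standard material.
Theorem~\ref{myc} is proved in Sections \ref{tr1} and~\ref{tr2}. The
dichotomy, with its effective part, follows in Section~\ref{main}
(Theorem~\ref{fm}). We prove it for countably many relations, since this
takes no extra work, and in Section~\ref{co} we extend it to $\Pi^1_1$
relations. Both extensions are posed as problems in
\cite[Section~11]{kan}, and we know of no earlier solutions.

Several ideas are borrowed. Lemma~\ref{har} is Harrington's, and his
three-point argument is the model for Lemma~\ref{three}. The division into
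cases in Section~\ref{main} follows \cite[Section~9]{kan}. Idempotent
ultrafilters are used as in the Galvin--Glazer proof of Hindman's theorem
and the ultrafilter proof of the Milliken--Taylor theorem \cite{hs}. The
topology of Section~\ref{tr1}, together with Lemma~\ref{avoid}, adapts
Louveau's ultrafilter topology \cite{lou}; see also \cite[Chapter~7]{tod}.
The alternation of two branches is familiar from the Ramsey theory of
superperfect sets developed by Spinas~\cite{sp}.

\section{Preliminaries}\label{pre}

We work in ZFC. The symbols $\Sigma^1_1,\Pi^1_1,\Delta^1_1$ denote
lightface classes. For a finite sequence $s$, we write $\lh s$ for its
length, $s\we i$ for its extension by a term $i$, and $s\subset t$ if $t$
properly extends it. The empty string is $\Lambda$.

A set $Y\subseteq\cN$ is \emph{bounded} if $\{x(m):x\in Y\}$ is finite for
each $m$; equivalently, if $Y$ is included in a compact set. Countable
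unions of bounded sets are \emph{$\sigma$-bounded}. A \emph{compact tree}
is a finitely branching tree $T\subseteq\omega^{<\omega}$ without terminal
nodes, and $[T]$ is the set of its infinite branches.

\begin{definition}
Let $\cF=\{F_n\}_{n<\nu}$, where $0\le\nu\le\omega$, be a sequence of
equivalence relations on a subset of $\cN$. A subset $A$ of their domain is
\begin{itemize}
\item \emph{$\cF$-superperfect}, if it is closed in $\cN$, is homeomorphic
to $\cN$, and meets each class of each $F_n$ in at most one point;
\item \emph{$\cF$-$\sigma$-bounded}, if it is covered by countably many
compact sets and countably many classes of the relations $F_n$;
\item \emph{$\Delta^1_1$-effectively $\cF$-$\sigma$-bounded}, if
$A\subseteq\bigcup_k[T_k]\cup\bigcup_{n,k}C_{nk}$ for a $\Delta^1_1$
sequence $\{T_k\}_{k<\omega}$ of compact trees and a $\Delta^1_1$ family
$\{C_{nk}\}_{n<\nu,\,k<\omega}$ in which each $C_{nk}$ is an $F_n$-class
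or is empty.
\end{itemize}
\end{definition}

An indexed family of sets is called $\Delta^1_1$ (or $\Pi^1_1$) when
membership is a $\Delta^1_1$ (or $\Pi^1_1$) relation of the indices and the
point. Up to renumbering the pairs $\langle n,k\rangle$, the last notion is
that of \cite[Section~9]{kan}; see Remark~\ref{empty} concerning empty sets.

An $\cF$-$\sigma$-bounded set has no $\cF$-superperfect subset $P$. Indeed,
each piece of the covering would meet $P$ in a compact set, whereas $\cN$
is not $\sigma$-compact.

\section{Some standard facts}\label{facts}

The proof relies on the following textbook results and on Fact~\ref{low}
in the next section.

\begin{fact}[separation and selection; 4B.11 and 4B.5 in \cite{mos}]
\label{sel}
Let $\mathbb X$ be a finite product of copies of $\omega$ and $\cN$, and
let $A\subseteq\mathbb X$ be $\Sigma^1_1$.
\begin{enumerate}
\item[\rm(i)] If $A\subseteq Q$ and $Q$ is $\Pi^1_1$, then
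$A\subseteq J\subseteq Q$ for some $\Delta^1_1$ set $J$.
\item[\rm(ii)] If $R\subseteq\mathbb X\times\omega$ is $\Pi^1_1$ and
$\forall x\in A\,\exists k\,R(x,k)$, then some $\Delta^1_1$ map
$h:\mathbb X\to\omega$ satisfies $\forall x\in A\,R(x,h(x))$.
\end{enumerate}
\end{fact}

\begin{fact}[coding; 4D.2 in \cite{mos}]\label{code}
There are a $\Pi^1_1$ set $E\subseteq\omega$, a $\Pi^1_1$ family
$\{W_e\}_{e<\omega}$, and a $\Sigma^1_1$ family $\{W'_e\}_{e<\omega}$, such
that $W_e=W'_e$ for $e\in E$, and the sets $W_e$, $e\in E$, are exactly the
$\Delta^1_1$ subsets of $\cN$.
\end{fact}

\begin{fact}[Nikod\'ym, Kuratowski--Ulam; 29.14 and 8.41 in \cite{dst}]
\label{bp}\leavevmode
\begin{enumerate}
\item[\rm(i)] In any topological space, the sets with the Baire property
form a $\sigma$-algebra closed under the Suslin operation. Hence the
preimage of a coanalytic subset of a Polish space, under a continuous map
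defined on any topological space, has the Baire property.
\item[\rm(ii)] If $X$ is Polish and $R\subseteq X\times X$ has the Baire
property and meager vertical sections, then $R$ is meager.
\end{enumerate}
\end{fact}

For Borel relations, only the elementary part of (i), that Borel sets have
the Baire property, will be needed.

\begin{fact}[Ellis--Numakura; 2.5 in \cite{hs}]\label{ellis}
If a non-empty semigroup has a compact Hausdorff topology in which all maps
$p\mapsto pq$ are continuous, then it contains an element $p$ with $pp=p$.
\end{fact}

\section{The Gandy--Harrington topology}\label{gh}

The $\Sigma^1_1$ subsets of $\cN^d$ form a base of the
\emph{Gandy--Harrington topology} of $\cN^d$. For $d=2$ it is finer than
the product of two copies of the topology for $d=1$.

\begin{fact}[see Sections 1.8 and 4.1 in \cite{gao}]\label{low}
The set $L_d=\{x\in\cN^d:\omega_1^x=\omega_1^{\rm CK}\}$ is $\Sigma^1_1$.
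In the Gandy--Harrington topology it is a dense Polish subspace of $\cN^d$.
In particular, every non-empty $\Sigma^1_1$ set is a Baire space in this
topology.
\end{fact}

The next lemma is well known (compare \cite{sami}), but we include its
proof.

\begin{lemma}[Harrington]\label{har}
Let $F$ be a $\Pi^1_1$ equivalence relation on $\cN$, and let
$X\subseteq L_1$ be a non-empty $\Sigma^1_1$ set, with the
Gandy--Harrington topology. If no non-empty $\Sigma^1_1$ subset of $X$ lies
in a single $F$-class, then $F\cap(X\times X)$ is meager in the product
space $X\times X$.
\end{lemma}

\begin{proof}
The space $X$ is Polish, being open in $L_1$. By Fact~\ref{bp} it suffices
to show that no $F$-class $C$ is comeager in a non-empty $\Sigma^1_1$ set
$Y\subseteq X$. Suppose otherwise. The set $R=(Y\times Y)\setminus F$ is
$\Sigma^1_1$ and non-empty; give it the Gandy--Harrington topology of
$\cN^2$. Both projections $R\to Y$ are continuous and open, since preimages
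and images of $\Sigma^1_1$ sets are $\Sigma^1_1$. So both preimages of $C$
are comeager in $R$, and some pair $\langle y,y'\rangle\in R$ has
$y,y'\in C$. This contradicts $R\cap F=\varnothing$.
\end{proof}

\section{Superperfect transversals: preliminaries}\label{tr1}

By a \emph{nowhere bounded space} we mean a non-empty set $X\subseteq\cN$
with a Polish topology which includes the one inherited from $\cN$, and in
which no non-empty open set is bounded. In this section we fix such a space
and a compatible complete metric on it.

Let $\PP$ be the set of all non-empty open subsets of $X$. A set
$S\subseteq\PP$ is \emph{dense below} $O\in\PP$ if every non-empty open
subset of $O$ includes a member of $S$. It is \emph{open dense} if it is
dense below $X$ and closed downwards in $\PP$.

For each $U\in\PP$ fix a number $m_U$ such that $\{x(m_U):x\in U\}$ is
infinite. Taking closures in $X$, put
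\[
B(U,k)=\{V\in\PP:\ \overline V\subseteq U,\ \
\operatorname{diam}V\le2^{-k},\ \ \forall x\in V\ (x(m_U)\ge k)\}.
\]
These sets are non-empty, closed downwards, and decreasing in $k$.

\begin{lemma}\label{uf}
There are ultrafilters $p_U$ $(U\in\PP)$ on the set $\PP$ such that
\begin{enumerate}
\item[\rm(a)] $B(U,k)\in p_U$ for all $k$;
\item[\rm(b)] every $S\in p_U$ is dense below some $O\in\PP$;
\item[\rm(c)] every $S\in p_U$ has a subset $S^*\in p_U$ such that
$S^*\in p_V$ for all $V\in S^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\PP$ be the compact space of ultrafilters on the set $\PP$. Let
$\mathbb K$ consist of all $p\in(\beta\PP)^{\PP}$ such that each $p_U$
contains all sets $B(U,k)$ and all open dense sets. For a given $U$ these
sets have the finite intersection property, so $\mathbb K$ is non-empty.
It is also closed, hence compact.

Identify $p\in(\beta\PP)^{\PP}$ with the map
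$S\mapsto p(S)=\{U:S\in p_U\}$. These maps are exactly the endomorphisms of
the Boolean algebra of all subsets of $\PP$, so they form a semigroup under
composition. Explicitly,
\[
S\in(pq)_U\iff q(S)\in p_U,
\]
and hence $p\mapsto pq$ is continuous. Let $p,q\in\mathbb K$. Then
$q(D)=\PP$ for every open dense $D$. Also $q(B(U,k))\supseteq B(U,k)$,
because $V\in B(U,k)$ implies $B(V,0)\subseteq B(U,k)$. Thus
$pq\in\mathbb K$. By Fact~\ref{ellis}, some $p\in\mathbb K$ satisfies
$pp=p$.

Condition (a) is clear. If $S$ is dense below no $O$, then the members of
$\PP$ which include no member of $S$ form an open dense set disjoint from
$S$; this gives (b). Finally, as $pp=p$, every $p_V$ which contains $S$
contains $p(S)$ too. So $S^*=S\cap p(S)$ satisfies (c).
\end{proof}

We fix such ultrafilters and turn to the alternating moves.

\begin{definition}
A \emph{run} is a sequence $\alpha=\langle V_0,V_1,\dots\rangle$ in $\PP$
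with $V_{j+2}\in B(V_j,j)$ for all $j$. Its even terms shrink to a point
$x_\alpha\in X$, and its odd terms to a point $y_\alpha\in X$. Let $\Omega$
be the set of all runs, and let
$\pi(\alpha)=\langle x_\alpha,y_\alpha\rangle$.

A \emph{position} is an initial segment
$r=\langle V_0,\dots,V_{j+1}\rangle$, $j\ge0$, of a run. The next term has
to refine $V_j$, and accordingly we put $p_r=p_{V_j}$. A \emph{rule} $\rho$
assigns to each such $r$ a set $\rho(r)\in p_r$ with
$\rho(r)\subseteq B(V_j,j)$. The runs which obey $\rho$ from $r$ on form
the non-empty set
\[
[r,\rho]=\{\alpha\in\Omega:\ r\subset\alpha\ \text{ and }\
\forall n\ge\lh r\ \ \alpha(n)\in\rho(\alpha\res n)\}.
\]
\end{definition}

The pointwise intersection of finitely many rules is a rule, and
\begin{equation}\label{nb}
\alpha\in[r,\rho]\ \text{ and }\ n\ge\lh r\quad\Longrightarrow\quad
\alpha\in[\alpha\res n,\rho]\subseteq[r,\rho].
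\end{equation}
By (a) there is a largest rule, which all runs obey. It follows that the
sets $[r,\rho]$ form a base of a topology, and \emph{we give $\Omega$ this
topology}. The runs extending a given position form an open set, so
$\pi:\Omega\to X\times X$ is continuous.

Rules can be glued together. If a rule $\rho_r$ is given for every position
$r$, let $\rho(w)$ be the intersection of the sets $\rho_r(w)$ over the
finitely many positions $r\subseteq w$. Then $\rho$ is a rule, and
$[r,\rho]\subseteq[r,\rho_r]$ for all $r$.

\begin{lemma}\label{avoid}
If $M\subseteq\Omega$ is meager, then there is a rule $\rho$ such that
$[r,\rho]\cap M=\varnothing$ for all positions $r$.
\end{lemma}

\begin{proof}
First let $M$ be nowhere dense. Call a position $r$ \emph{good} if
$[r,\rho]\cap M=\varnothing$ for some rule $\rho$, and \emph{bad}
otherwise. By gluing, one rule $\rho$ serves all good positions, so we have
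to show that none is bad.

Let $\Gamma(r)=\{V:r\we V\text{ is a good position}\}$. If
$\Gamma(r)\in p_r$ then $r$ is good: change the value of $\rho$ at $r$ to
$\Gamma(r)$. Since $p_r$ is an ultrafilter, there is therefore a rule
$\tau$ with $\tau(r)\cap\Gamma(r)=\varnothing$ for all bad $r$. Suppose
that $r$ is bad and $\alpha\in[r,\tau]$. Then all positions $\alpha\res n$,
$n\ge\lh r$, are bad, so by \eqref{nb} every neighbourhood of $\alpha$
meets $M$. Thus $M$ is dense in the non-empty open set $[r,\tau]$, a
contradiction.

In general, $M$ is an increasing union of nowhere dense sets $M_n$. For
each $r$ choose $\rho_r$ with $[r,\rho_r]\cap M_{\lh r}=\varnothing$, and
glue these rules into $\rho$. If $\alpha\in[r,\rho]$, then for every
$n\ge\lh r$ we have $\alpha\in[\alpha\res n,\rho]$, and so
$\alpha\notin M_n$.
\end{proof}

The next lemma is the place where transitivity is used.

\begin{lemma}\label{three}
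If an equivalence relation $F$ on $X$ is coanalytic and meager in
$X\times X$, then $\pi^{-1}(F)$ is meager in $\Omega$.
\end{lemma}

\begin{proof}
Suppose not. As $\pi^{-1}(F)$ has the Baire property, some set
$[r,\rho]\setminus\pi^{-1}(F)$ is meager. By Lemma~\ref{avoid} we can
shrink $\rho$ so that
\[
x_\alpha\mathrel F y_\alpha\quad\text{for all }\alpha\in[r,\rho].
\]
Extending $r$ by a member of $\rho(r)$ if necessary, assume that $\lh r$ is
even. Fix dense open sets $G_n\subseteq X\times X$ whose intersection is
disjoint from $F$.

We build two runs $\alpha,\alpha'\in[r,\rho]$ with the same even terms,
starting from $w=w'=r$. At step $n$ we have positions $w,w'$ of the same
even length and with the same even terms. Then $p_w=p_{w'}$, so we can pick
$U\in\rho(w)\cap\rho(w')$. By (b), the sets $\rho(w\we U)$ and
$\rho(w'\we U)$ are dense below some $O$ and $O'$, respectively. Shrink
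$O,O'$ so that $O\times O'\subseteq G_n$. Pick $V\subseteq O$ in
$\rho(w\we U)$ and $V'\subseteq O'$ in $\rho(w'\we U)$, and pass to the
positions $w\we U\we V$ and $w'\we U\we V'$.

In the end $x_\alpha=x_{\alpha'}$, and hence
$y_\alpha\mathrel F y_{\alpha'}$. But
$\langle y_\alpha,y_{\alpha'}\rangle\in\bigcap_nG_n$, a contradiction.
\end{proof}

\section{Superperfect transversals: the theorem}\label{tr2}

We can now prove the substitute for Mycielski's theorem.

\begin{theorem}\label{myc}
Let $X$ be a nowhere bounded space, and let $\cF$ be an at most countable
family of equivalence relations on $X$, each coanalytic and meager in
$X\times X$. Then $X$ has an $\cF$-superperfect subset.
\end{theorem}

\begin{proof}
Singletons are bounded, so $X$ has no isolated points, and we may add
equality to $\cF$. By Lemmas \ref{three} and~\ref{avoid} there is a rule
$\rho$ such that
\begin{equation}\label{free}
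\pi(\alpha)\notin F\quad\text{whenever $r$ is a position,
$\alpha\in[r,\rho]$, and $F\in\cF$.}
\end{equation}
Shrinking the sets $\rho(r)$ by (c), we also arrange that
\begin{equation}\label{star}
V\in\rho(r)\quad\Longrightarrow\quad\rho(r)\in p_V.
\end{equation}

\emph{The construction.} List $\omega^{<\omega}$ without repetitions as
$s_0,s_1,\dots$, with each string after its proper initial segments. We
choose sets $U_s\in\PP$ in this order, beginning with $U_\Lambda=X$. If
$s_k=t\we i$, let $U_{s_k}$ be any member of
\begin{equation}\label{step}
B(U_t,k)\ \cap\ \bigcap\nolimits_r\rho(r),
\end{equation}
where $r$ ranges over the positions which are subsequences of
$\langle U_{s_0},\dots,U_{s_{k-1}}\rangle$ and satisfy
$\rho(r)\in p_{U_t}$. The choice is possible because \eqref{step} is a
finite intersection of members of $p_{U_t}$.

For $a\in\cN$ let $f(a)$ be the only point of $\bigcap_nU_{a\res n}$. The
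map $f$ is continuous into $X$, and hence into $\cN$. We show that its
range $P$ is as required.

\medskip
\emph{Distinct branches give inequivalent points.} Let $a\ne b$. Take the
strings which are initial segments of exactly one of $a,b$, in the order of
our list. They fall into non-empty finite blocks which belong alternately
to $a$ and to $b$; say the first block belongs to $a$. Let $t_j$ be the
last string of block $j$, and put $V_j=U_{t_j}$. We claim that
\[
\alpha=\langle V_0,V_1,V_2,\dots\rangle\in[\langle V_0,V_1\rangle,\rho].
\]

Suppose by induction that $r=\langle V_0,\dots,V_{j+1}\rangle$ is a
position. Then $\rho(r)\in p_{U_{t_j}}$. Block $j+2$ consists of the
strings $s$ with $t_j\subset s\subseteq t_{j+2}$, and all of them are
listed after $t_0,\dots,t_{j+1}$. So if $s=t\we i$ is one of them and
$\rho(r)\in p_{U_t}$, then $U_s\in\rho(r)$ by \eqref{step}, and
$\rho(r)\in p_{U_s}$ by \eqref{star}. Moving along the block from $t_j$ to
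$t_{j+2}$, we obtain $V_{j+2}\in\rho(r)$. In particular $r\we V_{j+2}$ is a
position, and the claim follows.

Since $\pi(\alpha)=\langle f(a),f(b)\rangle$, the points $f(a),f(b)$ are
$F$-inequivalent for all $F\in\cF$ by \eqref{free}. In particular $f$ is
injective.

\medskip
\emph{The range is superperfect.} Let $K\subseteq\cN$ be compact. If
$s_k=t\we i$ then $x(m_{U_t})\ge k$ for all $x\in U_{s_k}$. So for each $t$
only finitely many sets $U_{t\we i}$ meet $K$, and the tree
$T=\{s:U_s\cap K\ne\varnothing\}$ is finitely branching. The set
$f^{-1}(K)$ is a closed subset of $[T]$, hence compact. A continuous map of
metric spaces under which compact sets have compact preimages is a closed
map. Thus $P$ is closed in $\cN$, and $f$ is a homeomorphism of $\cN$
onto~$P$.
\end{proof}

\section{The generalized $\sigma$-bounded dichotomy}\label{main}

For finite $\nu$, the following is the theorem of Kanovei, Sabok, and
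Zapletal. The case $\nu=0$ is the effective theorem of Kechris~\cite{K}.

\begin{theorem}\label{fm}
Let $\cF=\{F_n\}_{n<\nu}$, $\nu\le\omega$, be a $\Delta^1_1$ sequence of
equivalence relations on $\cN$. Every $\Sigma^1_1$ set $A\subseteq\cN$
satisfies exactly one of the following:
\begin{enumerate}
\item[\rm(I)] $A$ is $\Delta^1_1$-effectively $\cF$-$\sigma$-bounded;
\item[\rm(II)] $A$ has an $\cF$-superperfect subset.
\end{enumerate}
In particular, if $A$ is $\cF$-$\sigma$-bounded then it is
$\Delta^1_1$-effectively so.
\end{theorem}

\begin{proof}
As noted in Section~\ref{pre}, (II) fails for $\cF$-$\sigma$-bounded sets.
So it suffices to prove that (I) or (II) holds.

In the notation of Fact~\ref{code}, let $Q$ be the set of pairs
$\langle e,n\rangle$ such that $e\in E$ and either
\begin{itemize}
\item $n=-1$ and $W_e$ is bounded, that is,
$\forall m\,\exists k\,\forall x\in W'_e\ (x(m)\le k)$; or
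\item $0\le n<\nu$ and $W_e$ is an $F_n$-class or is empty, that is,
\[
\forall x\in W'_e\ \forall y\ \big((y\in W'_e\Rightarrow x\mathrel{F_n}y)
\land(x\mathrel{F_n}y\Rightarrow y\in W_e)\big).
\]
\end{itemize}
Then $Q$ and $Z=\bigcup_{\langle e,n\rangle\in Q}W_e$ are $\Pi^1_1$. The
set $Z$ is the union of all bounded $\Delta^1_1$ sets and all $\Delta^1_1$
classes of the relations $F_n$.

\medskip
\emph{Case 1}: $A\subseteq Z$. By selection there is a $\Delta^1_1$ map $h$
which sends each $x\in A$ to a pair $\langle e,n\rangle\in Q$ with
$x\in W_e$. The image $h[A]$ is $\Sigma^1_1$, so $h[A]\subseteq J\subseteq Q$
for some $\Delta^1_1$ set $J$. For $0\le n<\nu$, put $C_{ne}=W_e=W'_e$ if
$\langle e,n\rangle\in J$, and $C_{ne}=\varnothing$ otherwise. This is a
$\Delta^1_1$ family.

By selection again, there is a $\Delta^1_1$ map $g:\omega^2\to\omega$ such
that $x(m)\le g(e,m)$ whenever $\langle e,-1\rangle\in J$ and $x\in W'_e$.
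The compact trees
\[
T_e=\{s\in\omega^{<\omega}:\forall m<\lh s\ \ s(m)\le g(e,m)\}
\]
and the sets $C_{ne}$ witness (I).

\medskip
\emph{Case 2}: the $\Sigma^1_1$ set $A\setminus Z$ is non-empty. By
Fact~\ref{low}, $X=(A\setminus Z)\cap L_1$ is a non-empty $\Sigma^1_1$ set,
and is Polish in the Gandy--Harrington topology. Let $Y\subseteq X$ be
non-empty and $\Sigma^1_1$.

If $Y$ were bounded, selection would give a $\Delta^1_1$ function $g$ with
\[
Y\subseteq\{x:\forall m\ x(m)\le g(m)\}\subseteq Z.
\]
If $Y$ lay in an $F_n$-class $C$, then
\[
C=\{x:\exists y\in Y\ x\mathrel{F_n}y\}
 =\{x:\forall y\in Y\ x\mathrel{F_n}y\}
\]
would be $\Delta^1_1$, and again $Y\subseteq Z$. Both are impossible, as
$X\cap Z=\varnothing$. So $X$ is a nowhere bounded space, and by
Lemma~\ref{har} the restriction of each $F_n$ to $X$ is meager in
$X\times X$. Theorem~\ref{myc} yields (II).
\end{proof}

\begin{remark}\label{empty}
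The covering lemma of \cite[Section~9]{kan} does not mention empty sets
among the classes, but the $\Pi^1_1$ formula in its proof admits them. They
have to be admitted, even for one relation. Take a recursive sequence of
trees $S_k$ such that $I=\{k:[S_k]\ne\varnothing\}$ is not $\Pi^1_1$, and
let
\[
A_k=\{\langle k\rangle\we(x\oplus z):x\in[S_k],\ z\in\cN\},
\]
where $\oplus$ interleaves two sequences. Let the classes of $F$ be the
non-empty sets $A_k$ and all remaining singletons. Both $F$ and
$A=\bigcup_kA_k$ are $\Pi^0_1$, and $A$ is a countable union of
$F$-classes, none of them $\sigma$-bounded. Suppose that a $\Delta^1_1$
sequence of non-empty classes $C_j$ covers $A$ up to a $\sigma$-bounded
set. Then it lists every non-empty $A_k$, so
$I=\{k:\exists j\ C_j\subseteq A_k\}$ is $\Pi^1_1$, a contradiction.
\end{remark}

\section{The case of $\Pi^1_1$ relations}\label{co}

The classes of a $\Pi^1_1$ relation need not be Borel, so here the
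effective covering uses subsets of classes.

\begin{theorem}\label{pi}
Theorem~\ref{fm} holds for $\Pi^1_1$ sequences $\cF$, if in {\rm(I)} each
$C_{nk}$ is only required to be included in an $F_n$-class.
\end{theorem}

\begin{proof}
Lemma~\ref{har} and Theorem~\ref{myc} already cover $\Pi^1_1$ relations,
and the proof of Theorem~\ref{fm} needs two changes. First, for
$0\le n<\nu$ put $\langle e,n\rangle$ in $Q$ when $e\in E$ and
$W'_e\times W'_e\subseteq F_n$. This is a $\Pi^1_1$ condition, and $Z$ now
includes every $\Delta^1_1$ subset of a class. Second, in Case~2 the class
$C=\{x:\forall y\in Y\ x\mathrel{F_n}y\}$ is only $\Pi^1_1$. But separation
gives a $\Delta^1_1$ set between $Y$ and $C$, so we still get
$Y\subseteq Z$.
\end{proof}

The proofs relativize to any parameter $z\in\cN$, and any countable family
of coanalytic relations forms a $\Pi^1_1(z)$ sequence for some $z$. This
gives the classical form of the result.

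\begin{corollary}
If $\cF$ is a countable family of coanalytic equivalence relations on
$\cN$, then every analytic set $A\subseteq\cN$ either is
$\cF$-$\sigma$-bounded or has an $\cF$-superperfect subset.\qed
\end{corollary}

\end{document}
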